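\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Scaling Limit of the Multiple Transitions to Chaos
in a Damped Parametrically Forced Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary point of a damped parametrically forced
pendulum has infinitely many stability windows in the driving amplitude,
and that near the $n$th window the rescaled Poincar\'e map equals a cubic
H\'enon map up to an error $O(e^{-\pi n})$. The limit map depends only on
the damping. For every positive damping and all large $n$, the window opens
subcritically and closes supercritically, and the branch born at its end is
connected to period doublings of every order. Strange attractors occur next
to each such window for a set of amplitudes of positive measure. For strong
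damping the doublings form a monotone cascade with Feigenbaum's ratio
$\delta$. The bifurcation diagrams of successive windows shrink by the
asymptotic factor $e^{\pi}$, whatever the damping and the natural
frequency. No computer assistance is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Int}

The angle $2\pi x$ of a damped pendulum whose pivot is shaken vertically
obeys
\begin{equation}
\ddot x+2\pi\gamma\dot x+2\pi(\kappa-A\cos2\pi t)\sin2\pi x=0 .
\label{eq:P}
\end{equation}
Here $\gamma>0$ measures the damping, $A$ the drive, and
$\kappa=\omega_0^2$ is the squared natural frequency. Shifting both $x$ and
$t$ by $1/2$ reverses the sign of $\kappa$. We allow any real $\kappa$, so
the stationary point (SP) $x=\dot x=0$ may be either the hanging or the
inverted state.

Kim and Lee \cite{KL} found numerically that the SP repeatedly regains and
loses stability as $A$ grows, and that each supercritical loss is followed
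by a Feigenbaum cascade. They followed three such transitions for
$\gamma=0.1$ and concluded that the series is infinite. Kim and Hu
\cite{KH} observed the same behavior for the inverted state. The linear
part of this picture is understood, since the narrow stability intervals of
Hill's equation at large parameters are known asymptotically \cite{WK,BLS}.
Chaotic orbits of forced pendulums have been established analytically
\cite{HM} and with computer assistance \cite{CLP}, and a homoclinic
tangency has been verified by computer for additive forcing \cite{WZ}.
These results do not concern the series of transitions, and we know of no
proof of that series.

Two other lines of work are close to ours. Berglund and Kunz \cite{BK}
derived an essentially one-dimensional (1D) return map for a damped
particle in a slowly oscillating double well. They obtained a sequence of
exponentially narrow zones, in which they observed cascades and chaos
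numerically. For the stationary nonlinear Schr\"odinger equation with a
deep periodic potential, a conservative problem, the tight-binding
reduction gives a cubic lattice equation \cite{AKKS,PSM}. Our reduction is
a dissipative counterpart of that idea, with time in place of space.

Here we show that all the late transitions are governed by one explicit
family, the cubic H\'enon map \cite{Holmes}
\begin{equation}
H_a(X,Y)=(aX-X^3-bY,\;X),\qquad b=e^{-2\pi\gamma}.
\label{eq:H}
\end{equation}
The convergence to $H_a$ is proved in Sec.~\ref{sec:PM}
(Theorem~\ref{th:lim}). Section~\ref{sec:MT} treats arbitrary $\gamma>0$.
There we determine the types and positions of the first bifurcations
(Theorem~\ref{th:loc}), obtain period-doubling bifurcations (PDB's) of all
orders (Theorem~\ref{th:casc}), and prove that strange attractors exist
(Theorem~\ref{th:chaos}). In Sec.~\ref{sec:CB} we prove Feigenbaum scaling
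for large $\gamma$ (Theorem~\ref{th:F}). Besides establishing an infinite
series of transitions, these results give scaling laws between different
transitions, which Refs.~\cite{KL,KH} do not contain.
Section~\ref{sec:Sum} summarizes the results and their limits.

\section{Stability of the Stationary Point and Scaling Limit of the
Poincar\'e Map}
\label{sec:PM}

In this section, we construct two solutions of the linearized equation and
use them to compute the Poincar\'e (time-1) map $P$ near the SP. The
numbers $\gamma>0$ and $\kappa$ are fixed. Constants $C$ and $O(\cdot)$
terms may depend on them, but not on $A$ or $n$. We write
\[
r=e^{-\pi\gamma},\qquad b=r^2,\qquad c=1+b,\qquad
S=\int_{-\pi/2}^{\pi/2}\sqrt{\cos\tau}\,d\tau=2.396\ldots,
\]
and $k=\sqrt A$, $E=e^{-kS}$. The map $P$ is odd and has constant Jacobian
determinant $b$.

Put $\tau=2\pi t-\pi$ and $\theta=2\pi x=e^{-\gamma\tau/2}u$. With
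$\kappa_0=\kappa-\gamma^2/4$, Eq.~(\ref{eq:P}) becomes
\begin{equation}
u''+(\kappa_0+A\cos\tau)u
=(\kappa+A\cos\tau)\,e^{\gamma\tau/2}(\theta-\sin\theta).
\label{eq:u}
\end{equation}
Since $(\theta,\theta'+\gamma\theta/2)=e^{-\gamma\tau/2}(u,u')$, the map
$P$ is linearly conjugate to
\begin{equation}
(u,u')(-\pi)\longmapsto r\,(u,u')(\pi).
\label{eq:Pu}
\end{equation}
The linearization of Eq.~(\ref{eq:u}) is the Mathieu equation
\begin{equation}
u''+(\kappa_0+A\cos\tau)u=0 .
\label{eq:M}
\end{equation}

Its solutions will be measured with two weights. The first is
$M(\tau)=\min(k^{1/6},|\cos\tau|^{-1/4})$. The second is $w(\tau)=1$ for
$|\tau|\le\pi/2$ and
$w(\tau)=\exp(-k\int_{\pi/2}^{|\tau|}\sqrt{|\cos s|}\,ds)$ for
$\pi/2\le|\tau|\le\pi$. For $k\ge1$,
\begin{equation}
E\le w^2\le1\le M,\quad |\cos\tau|\le M^{-4},\quad
1+k^2|\cos\tau|\le2k^2M^{-4},\quad \int_{-\pi}^{\pi}M^2d\tau\le C.
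\label{eq:wts}
\end{equation}

\begin{lemma}
\label{le:lin}
For large $n$ there are amplitudes $A_n=k_n^2$, with
$k_nS=(n-\frac12)\pi+O(1/n)$, at which Eq.~(\ref{eq:M}) has solutions
$\phi$ and $\psi$ of parities $\sigma=(-1)^{n-1}$ and $-\sigma$ such that
$\phi\psi'-\phi'\psi=1$, $\phi'(\pi)=0$, and
\begin{gather}
\phi(\pi)\sim E^{1/2},\quad \psi(\pi)\sim k^{-1}E^{-1/2},\quad
|\phi|\le CMw,\quad |\psi|\le \frac{CM}{kw},
\label{eq:pp}\\
J_2\equiv\int_{-\pi}^{\pi}\phi^2\cos\tau\,d\tau\sim\frac S2,\quad
J_4\equiv\frac16\int_{-\pi}^{\pi}(\kappa+A_n\cos\tau)e^{-\gamma\tau}
\phi^4d\tau\sim\frac{\sinh(\pi\gamma/2)}{8\gamma}k^2 .
\label{eq:J}
\end{gather}
Every large $A$ with $|{\rm tr}\,DP(0)|\le c$ lies within
$Ck_ne^{-k_nS}$ of some $A_n$.
\end{lemma}

\begin{proof}
On $[0,\pi]$, Eq.~(\ref{eq:M}) has one simple turning point. The uniform
Airy approximation (Ref.~\cite{Olver}, Chap.~11, Theorem~3.1) gives, for
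all large $k$, solutions with $|u_1|\le CMw$ and $|u_2|\le CM/w$ that behave
as follows. On compact subsets of $[0,\pi/2)$,
\begin{equation}
u_1=(\cos\tau)^{-1/4}
\cos\Big(k\int_\tau^{\pi/2}\sqrt{\cos s}\,ds-\frac\pi4\Big)+O(1/k).
\label{eq:WKB}
\end{equation}
At $\tau=0$ the vectors $(u_i,u_i'/k)$ are $(\cos\chi,\sin\chi)$ and
$(-\sin\chi,\cos\chi)$ up to $O(1/k)$, where $\chi=kS/2-\pi/4$. At
$\tau=\pi$ they are $\frac12E^{1/2}(1,-1)$ and $E^{-1/2}(1,1)$ up to
relative errors $O(1/k)$.

Set $\phi=u_1-[u_1'(\pi)/u_2'(\pi)]u_2=u_1+O(E)u_2$. Then $\phi'(\pi)=0$,
and $\phi$ satisfies (\ref{eq:pp}) on $[0,\pi]$. The functions
$\phi^2\cos\tau$ and $\phi^4\cos\tau$ are uniformly bounded, and they tend
to zero on $(\pi/2,\pi]$. On $[0,\pi/2)$ we use (\ref{eq:WKB}) and the mean
values $1/2$ and $3/8$ of $\cos^2$ and $\cos^4$. This gives
$\int_0^\pi\phi^2\cos\tau\,d\tau\to S/4$. It also gives (\ref{eq:J})
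whenever $\phi$ has a parity, the term with $\kappa$ being $O(k^{2/3})$.

Write $(\phi(0),\phi'(0)/k)=R(\cos\vartheta,\sin\vartheta)$, where
$R=1+O(1/k)$ and $\vartheta=\chi+O(1/k)$. The solution $y=\phi/\phi(\pi)$
has data $(1,0)$ at $\pi$, is analytic in $A$, and satisfies
$(y\,\partial_Ay'-y'\partial_Ay)'=-y^2\cos\tau$. Hence
\begin{equation}
\frac{d\vartheta}{dA}=\frac1{kR^2}\int_0^\pi\phi^2\cos\tau\,d\tau
+O(k^{-2})\sim\frac S{4k}.
\label{eq:ang}
\end{equation}
Define $A_n$ by $\vartheta=(n-1)\pi/2$. Then $k_n$ is as stated and $\phi$
has parity $\sigma$. Write the solution of opposite parity and unit
Wronskian as $\psi=c_1\phi+c_2u_2$. The Wronskian gives $c_2\sim1/k$, and
the data at $\tau=0$ give $c_1=O(1/k)$. This proves (\ref{eq:pp}) for
$\psi$.

Finally let $\tilde\phi=u_1-[u_1(\pi)/u_2(\pi)]u_2=\phi+O(E)u_2$. It has
$\tilde\phi(\pi)=0$ and $\tilde\phi'(\pi)\sim-kE^{1/2}$. The half-period
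formula for the trace of an even Hill equation gives
\[
r^{-1}{\rm tr}\,DP(0)-2
=\frac{4\phi'(0)\tilde\phi(0)}{\phi(\pi)\tilde\phi'(\pi)}
=-\frac{2+o(1)}{E}\,\big[\sin2\vartheta+O(E)\big].
\]
A bounded trace therefore forces $\sin2\vartheta=O(E)$, and the last claim
follows from (\ref{eq:ang}).
\end{proof}

From now on $k=k_n$, so that $E\asymp e^{-\pi n}$. We introduce two scales
and a new parameter $a$ by
\begin{equation}
\eta=\frac{\phi(\pi)}{2\psi(\pi)}\sim\frac{kE}2,\qquad
\rho^2=\frac\eta{rJ_4}\asymp\frac Ek,\qquad
A=A_n+\frac\eta{J_2}\Big(2+\frac ar\Big).
\label{eq:sc}
\end{equation}
A solution of Eq.~(\ref{eq:u}) is represented by functions $\alpha(\tau)$
and $\beta(\tau)$ through
\[
u=\rho(\alpha\phi+\eta\beta\psi),\qquad
u'=\rho(\alpha\phi'+\eta\beta\psi').
\]
The relations $\alpha(-\pi)=X$ and $\beta(-\pi)=X+rY$ define linear
coordinates $(X,Y)$ on the Poincar\'e section. Let $G_{n,a}$ be the map
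$(-1)^nP$ written in these coordinates.

\begin{theorem}
\label{th:lim}
For every $L$ and all large $n$, $G_{n,a}(X,Y)$ is holomorphic on the
complex polydisc $|X|,|Y|,|a|\le L$, and there
\begin{equation}
G_{n,a}=H_a+O(e^{-\pi n}).
\end{equation}
The same estimate holds for derivatives of any fixed order in $(X,Y,a)$.
\end{theorem}

\begin{proof}
Write Eq.~(\ref{eq:u}) as $u''+(\kappa_0+A_n\cos\tau)u=F(\tau,u)$, with
\[
F=-(A-A_n)u\cos\tau+(\kappa+A\cos\tau)e^{\gamma\tau/2}(\theta-\sin\theta).
\]
Variation of constants gives $\alpha'=-\psi F/\rho$ and
$\beta'=\phi F/(\rho\eta)$.

Consider an interval starting at $-\pi$ on which $|\alpha|,|\beta|\le K$,
where $K$ will be chosen below. By (\ref{eq:wts}) and (\ref{eq:pp}),
$|\eta\psi|\le CME/w\le CMw$, so $|u|\le C\rho Mw$. For arguments of this
size,
\begin{equation}
|\partial_uF|\le C\big(kE|\cos\tau|+k^2M^{-4}\rho^2M^2\big)\le CkEM^{-2}.
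\label{eq:Lip}
\end{equation}
As $F(\tau,0)=0$, we get $|\alpha'|\le C(M/kw)(kEM^{-2})(Mw)=CE$. Thus
$\alpha=X+O(E)$ and $|u-\rho X\phi|\le C\rho ME/w$. By (\ref{eq:Lip}),
replacing $u$ by $\rho X\phi$ in the equation for $\beta$ changes $\beta'$
by at most
\[
C\,\frac{(Mw)(kEM^{-2})(\rho ME/w)}{\rho kE}=CE .
\]
We next replace $\theta-\sin\theta$ by $\theta^3/6$, and $A$ by $A_n$ in the
coefficient of this term. This changes $\beta'$ by $O(\rho^2M^2)$, whose
integral is $O(E)$. Hence
\[
\beta(\tau)=X+rY+\frac1\eta\int_{-\pi}^{\tau}
\Big[-(A-A_n)X\phi^2\cos s
+\frac{\rho^2X^3}6(\kappa+A_n\cos s)e^{-\gamma s}\phi^4\Big]ds+O(E).
\]
The explicit terms on the right are bounded by a constant $C_L\ge L$ that
does not depend on $K$. Take $K=C_L+1$. For large $n$ the bound $K$ is never
reached, so the solution exists on $[-\pi,\pi]$ and is holomorphic in
$(X,Y,a)$. By (\ref{eq:sc}),
\begin{equation}
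\alpha(\pi)=X+O(E),\qquad
\beta(\pi)=rY-X-\frac{aX-X^3}r+O(E).
\label{eq:ab}
\end{equation}

The definition of $\eta$, the parities, and $\psi'(\pi)=1/\phi(\pi)$ give
\begin{align*}
(u,u')&=\rho\big(\phi(\pi)(\alpha+\beta/2),\ \eta\beta/\phi(\pi)\big)
&&\text{at }\tau=\pi,\\
(u,u')&=\sigma\rho\big(\phi(\pi)(\alpha-\beta/2),\ \eta\beta/\phi(\pi)\big)
&&\text{at }\tau=-\pi .
\end{align*}
By (\ref{eq:Pu}), the next period therefore starts with
$\alpha=\sigma r[\alpha(\pi)+\beta(\pi)]$ and $\beta=\sigma r\beta(\pi)$.
Inserting (\ref{eq:ab}), we find that the new values of $X=\alpha$ and
$Y=(\beta-\alpha)/r$ are $-\sigma H_a(X,Y)+O(E)$. Cauchy's estimates on a
larger polydisc give the claim for derivatives.
\end{proof}

\section{Multiple Period-Doubling Cascades and Chaos}
\label{sec:MT}

In this section, we deduce the bifurcations of the pendulum from those of
$H_a$, for any $\gamma>0$. We abbreviate $G_{n,a}$ to $G$ and write
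$z=(X,Y)$. The map $G$ is odd, has determinant exactly $b$, and satisfies
$G^2=P^2$. An orbit of period $p$ is a hyperbolic sink exactly when
$|{\rm tr}\,DG^p|<1+b^p$.

\begin{theorem}
\label{th:loc}
For large $A$, the SP is a hyperbolic sink exactly on a sequence of windows
$(A_n^-,A_n^+)$, with $A_n^\pm=(n-\frac12)^2\pi^2/S^2+O(1)$ and
\begin{equation}
W_n\equiv A_n^+-A_n^-\sim\frac{4\pi\cosh\pi\gamma}{S^2}
\Big(n-\frac12\Big)e^{-(n-1/2)\pi}.
\label{eq:W}
\end{equation}
For large even $n$ there is a subcritical PDB at $A_n^-$ and a
supercritical pitchfork bifurcation (PFB) at $A_n^+$. For large odd $n$
there is a subcritical PFB at $A_n^-$ and a supercritical PDB at $A_n^+$.

In terms of $\ell=(A-A_n^+)/W_n$, the orbits born at $A_n^+$ are sinks up to
$\ell=\frac12+O(e^{-\pi n})$. There a pair of asymmetric sinks of period
$2$ is born, by a PDB for even $n$ and by a PFB for odd $n$. These remain
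sinks until a multiplier crosses $-1$ at $\ell=\ell_2+O(e^{-\pi n})$, where
\begin{equation}
\ell_2=\frac12\bigg(\sqrt{\frac{9+\tanh^2\pi\gamma}2}-1\bigg).
\label{eq:l2}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:lin}, only bounded $a$ need be considered. There
${\rm tr}\,DG(0)=a+O(E)$ in the $C^1$ sense, so the stable set is an
interval with ends $a^\pm=\pm c+O(E)$. Equation~(\ref{eq:sc}) now gives
(\ref{eq:W}) and $\ell=(a-c)/(2c)+O(E)$.

To solve $G(z)=\pm z$, we obtain $Y=\pm X+O(E)$ from the second component.
The first component is then an odd analytic function of $X$, and we divide
it by $X$. The nonzero solutions form one curve for each sign. Along it,
$a$ and the trace are even analytic functions of $X$, within $O(E)$ of
their values for $H_a$. Therefore
\begin{equation}
a=a^\pm+[1+O(E)]X^2,\qquad {\rm tr}\,DG=\pm c-[2+O(E)]X^2 .
\label{eq:br}
\end{equation}
The branch $G(z)=-z$ consists of saddles and exists for $a>a^-$, so it is
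subcritical. The branch $G(z)=z$ is supercritical, and consists of sinks up
to $a=2c+O(E)$.

For $a>2c$ the map $H_a$ has two $2$-cycles, given by $X_1X_2=c$ and
$X_1^2+X_2^2=a$. They satisfy $(X_1-X_2)^2=a-2c$, so the PDB at $a=2c$ is
nondegenerate and supercritical. Their trace is
\[
(a-3X_1^2)(a-3X_2^2)-2b=9c^2-2a^2-2b .
\]
It decreases from $1+b^2$ with nonzero speed and equals $-(1+b^2)$ when
$2a^2=9c^2+(1-b)^2$. This gives (\ref{eq:l2}), because
$(1-b)/c=\tanh\pi\gamma$. These nondegenerate features persist for $G$,
with shifts $O(E)$.

For even $n$ we have $P=G$. For odd $n$ we have $P=-G$. A fixed point of $G$
then lies on a symmetric $2$-cycle of $P$, and a $2$-cycle $\{z_1,z_2\}$ of
$G$ gives the $2$-cycles $\pm\{z_1,-z_2\}$ of $P$. This yields the stated
types.
\end{proof}

To continue beyond period $2$, we need to control all orbits in the square
$B=[-4,4]^2$.

\begin{lemma}
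\label{le:box}
Let $n$ be large and $-2c\le a\le4c$. Every full orbit of $G$ contained in
$B$ avoids $\partial B$. For $a=-2c$ the only such orbit is the origin. For
$a=4c$ all periodic orbits in $B$ are saddles. For $a$ near $4c$, $G$ has a
hyperbolic set conjugate to the full shift on three symbols.
\end{lemma}

\begin{proof}
Orbits of $H_a$ satisfy $X_{j+1}+bX_{j-1}=aX_j-X_j^3$. If
$0<K=\sup|X_j|<\infty$, then $K|a-K^2|\le cK$, so $K^2\le a+c<10$. For
$a=-2c$ this is impossible, and the origin is a saddle.

For $a=4c$ put $V_j=X_j/\sqrt a$. Then $|V_j|\le\sqrt5/2$ and
$|V_j-V_j^3|\le\sqrt5/8<0.28$. Since $|V-V^3|>0.34$ for
$\frac16\le V^2\le\frac12$, we get $|1-3V_j^2|>\frac12$, that is,
$|a-3X_j^2|>2c$. The cone $|\delta X|\ge|\delta Y|$ is thus mapped strictly
into itself, with $|\delta X|$ at least doubled.

On $[-\sqrt5/8,\sqrt5/8]$ the function $V-V^3$ has three inverse branches
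$g_1,g_2,g_3$, with $|g_i|\le\sqrt5/2$ and $|g_i'|\le2$. For each symbol
sequence $(s_j)$, the map $V_j\mapsto g_{s_j}((V_{j+1}+bV_{j-1})/a)$
contracts the supremum norm by $\frac12$. So each sequence codes exactly one
bounded orbit, as in the anti-integrable method \cite{AA}.

Limits of orbits of $G_{n,a}$ in $B$, as $n\to\infty$, are bounded orbits of
$H_a$. The claims for $G$ follow from this, the openness of the cone
condition, and the persistence of isolated hyperbolic sets.
\end{proof}

The next proof adapts the index method of Refs.~\cite{YA,Franks}. It needs
no genericity assumption.

\begin{theorem}
\label{th:casc}
There is $n_0$ such that, for every $n\ge n_0$ and every $m\ge2$, $P$ has a
sink of least period $2^m$ that loses stability by a PDB as $A$ increases
through a value with $|\ell|<2$. This sink is joined to the SP by a
continuous path of periodic points, of periods dividing $2^m$, which leaves
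the SP along the supercritical branch at $A_n^+$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of $(a,z)$ with $-2c\le a\le4c$, $G^{2^m}(z)=z$, and the
orbit of $z$ in $B$. By Lemma~\ref{le:box} it is a compact semianalytic set,
isolated among the fixed points of $G^{2^m}$. It has finitely many
components, each path connected. Let $Z_0$ be the component containing the
line $z=0$; it is invariant under $G$.

For $j\le m$, the total fixed point index $I_j$ of $G^{2^j}$ on a slice
$a={\rm const}$ of $Z_0$ does not depend on $a$. At $a=-2c$ the slice is a
single saddle with negative multipliers, so $I_0=1$ and $I_j=-1$ for
$j\ge1$. At $a=4c$, let the slice contain $N_i^+$ saddle orbits of least
period $2^i$ with positive multipliers, and $N_i^-$ with negative
multipliers. Then
\[
I_j=2^j(N_j^--N_j^+)-\sum_{i<j}2^i(N_i^-+N_i^+).
\]
Hence $N_0^-=N_0^++1$ and $I_j-I_{j-1}=2^j(N_j^--N_j^+-N_{j-1}^-)$. It
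follows that
\[
N_m^-=N_0^++N_1^++\cdots+N_m^+\ge1,
\]
since the origin is counted in $N_0^+$.

Take one of these $N_m^-$ orbits, put $p=2^m$, and follow the orbit as $a$
decreases. The analytic function $T(a)={\rm tr}\,DG^p+1+b^p$ is negative at
$a=4c$. While $T\le0$, the number $1$ is not a multiplier. By compactness
and the implicit function theorem the orbit then continues uniquely in $B$,
and its $p$ points stay distinct. It cannot reach $a=-2c$. So there is a
value $a'$ such that $T>0$ just below $a'$ and $T<0$ just above it. Below
$a'$ the orbit is a sink, and at $a'$ a multiplier passes through $-1$. The
index of its points under $G^{2p}$ changes sign there, so orbits of period
$2p$ branch off. Since $4$ divides $p$, the least period and the
multipliers are the same for $P$ as for $G$.

Join this sink to the line $z=0$ by a simple path in $Z_0$. The origin is
hyperbolic except at $a^\pm$, so the path can first meet the line only at
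these two points. Near $(a^\pm,0)$ all points of $Z$ lie on a 1D center
manifold on which $\pm G$ is increasing. They therefore belong to the line
or to the branches (\ref{eq:br}). The branch from $a^-$ consists of
hyperbolic saddles up to $a=4c$, so no other part of $Z$ meets it. The path
must use the branch from $a^+$.
\end{proof}

A horseshoe need not attract. To obtain chaotic attractors we exhibit a
homoclinic tangency, by estimates valid for the whole range $0<b<1$.

\begin{lemma}
\label{le:tan}
For every $b\in(0,1)$ there is $a\in(\frac52c,\frac{25}8c)$ at which the
saddle fixed point of $-H_a$ with $X=\sqrt{a+c}$ has a quadratic homoclinic
tangency that unfolds with nonzero speed in $a$.
\end{lemma}

\begin{proof}
Put $\lambda=1/a$ and $\nu=c\lambda$, and assume $0<\nu\le\frac25$. Orbits
of $-H_a$ have the form $(X,Y)=\sqrt a\,(V_j,-V_{j-1})$, where
\begin{equation}
V_j^3-V_j=\zeta_j\equiv\lambda(V_{j+1}+bV_{j-1}).
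\label{eq:V}
\end{equation}
The saddle is $V_j=V_*=\sqrt{1+\nu}$, which lies in $I=[\frac56,\frac65]$.
The function $V^3-V$ maps $I$ onto an interval containing
$[-\frac14,\frac{12}{25}]$. Its inverse $g$ satisfies $0<g'<1$ and
$|g''|\le5(12/13)^3<4$.

Fix $V_0=v\in[-\frac58,-\frac12]$. If $V_j\in I$ for all $j\ne0$, then
$-\frac14\le\zeta_j\le\frac{12}{25}$ for $j\ne0$. So $V_j\mapsto g(\zeta_j)$,
$j\ne0$, is a contraction with constant $\nu$. Its fixed point solves
(\ref{eq:V}) for $j\ne0$ and is smooth in $(v,\lambda)$. From
$|V_j-V_*|\le\nu\max|V_{j\pm1}-V_*|$ we see that $V_j\to V_*$ uniformly as
$j\to\pm\infty$.

In the $(V_1,V_0)$ plane, the curve $(V_1(v),v)$ is thus an arc of the
stable manifold. The curve $((v^3-v)/\lambda-bV_{-1}(v),\,v)$ is an arc of
the unstable manifold. Their separation is $D/\lambda$, where
\[
D(v,\lambda)=v^3-v-Q,\qquad Q=\lambda(V_1+bV_{-1}).
\]
We must find a point where $D=D_v=0$, $D_{vv}\ne0$ and $D_\lambda\ne0$.

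Differentiate $V_j=g(\zeta_j)$ and use $(1-\nu)^{-1}\le\frac53$. Both
$|\partial_v\zeta_j|$ and $|\partial_vV_j|$ are at most $\frac53\lambda b$
for $j>0$, and at most $\frac53\lambda\le\frac23$ for $j<0$. In the same
way,
\[
|\partial_v^2V_j|\le\tfrac53\cdot4\cdot\big(\tfrac23\big)^2<3,\qquad
\lambda|\partial_\lambda V_j|\le\tfrac53\cdot\tfrac{12}{25}=\tfrac45 .
\]
Since $4b\le c^2$, these bounds give
\[
|Q_v|\le\tfrac{10}3\lambda^2b\le\tfrac2{15},\qquad
|Q_{vv}|\le\tfrac65,\qquad
Q_\lambda\ge c\big(\tfrac56-\tfrac45\big)>0 .
\]
Thus $D_{vv}\le-3+\frac65<0$ and $D_\lambda<0$ everywhere. Moreover
$D_v\ge\frac{11}{64}-\frac2{15}>0$ at $v=-\frac58$, and
$D_v\le-\frac14+\frac2{15}<0$ at $v=-\frac12$. So $D$ attains its maximum
over $v$ at an interior point. It remains to show that this maximum changes
sign.

The maximum of $v^3-v$ is $2/(3\sqrt3)=0.3849\ldots$. For $\nu=\frac8{25}$
we have $Q\le\frac65\nu=0.384$, so $\max D>0$. Now take $\nu=\frac25$. For
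$j\ne0,-1$ we have $\zeta_j>0$, hence $V_j>1$. It follows that
$V_{-1}\ge1-\lambda\max(0,\frac58-b)$. The inequality
$b(\frac58-b)\le c^2/16$ holds because $17b^2-8b+1>0$. Therefore
$Q\ge\nu-\nu^2/16=0.39$, and $\max D<0$.
\end{proof}

We use three known facts about a smooth family of surface diffeomorphisms
in which a quadratic homoclinic tangency of a dissipative saddle unfolds
with nonzero speed.

(H1) The tangency parameter is a limit of other parameters at which the
same saddle has such a tangency (Ref.~\cite{PT}, Chap.~3).

(H2) Arbitrarily near it are intervals in which a residual set of
parameters has infinitely many sinks \cite{NR}.

(H3) Suppose the multipliers avoid the finitely many resonances that
obstruct a sufficiently smooth linearization. Then a set of nearby
parameters of positive Lebesgue measure has a strange attractor near the
orbit of tangency \cite{MV}. This is a compact invariant set whose basin has
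nonempty interior and which contains a dense orbit with a positive Lyapunov
exponent.

\begin{theorem}
\label{th:chaos}
For all large $n$, the range $\frac34<\ell<\frac{17}{16}$ contains a set of
amplitudes of positive Lebesgue measure for which $P$ has a strange
attractor. It also contains intervals in which a residual set of amplitudes
has infinitely many sinks. At $\ell=\frac32$, $P$ has a hyperbolic set of
topological entropy $\ln3$. All these sets lie in a region of the $(X,Y)$
plane that is bounded independently of $n$.
\end{theorem}

\begin{proof}
The conditions of Lemma~\ref{le:tan} concern compact arcs of invariant
manifolds, and they are open in the space of smooth families. By
Theorem~\ref{th:lim} they hold for $-G$, and hence for $P=\pm G$, at a
parameter inside the stated range. The multipliers of the saddle of $-G$
are $\Lambda>1$ and $b/\Lambda$, with $\Lambda+b/\Lambda=2a+3c+O(E)$ in the
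$C^1$ sense. So $\Lambda$ is strictly monotone in $a$, and each nontrivial
resonance $\Lambda^i(b/\Lambda)^j=1$ holds for at most one $a$. By (H1) we
can pass to a nearby tangency that satisfies the hypothesis of (H3). Now
apply (H2) and (H3). The statement for $\ell=\frac32$ follows from
Lemma~\ref{le:box} and $P^2=G^2$.
\end{proof}

\section{Critical Behaviors of the Cascades}
\label{sec:CB}

In this section, we show that for strong damping the doublings occur in
order and obey Feigenbaum's law.

\begin{theorem}
\label{th:F}
There is $\gamma_0$, independent of $\kappa$, such that the following holds
for $\gamma\ge\gamma_0$ and all large $n$. Each asymmetric sink of period
$2$ in Theorem~\ref{th:loc} undergoes successive supercritical PDB's at
amplitudes $A_{n,1}<A_{n,2}<\cdots$ with limit $A_n^*$, and
\begin{equation}
\lim_{m\to\infty}\frac{A_{n,m}-A_{n,m-1}}{A_{n,m+1}-A_{n,m}}
=\delta=4.669\ldots .
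\end{equation}
At $A_n^*$ there is a Feigenbaum Cantor attractor, and for slightly larger
$A$ there are horseshoes near it. Moreover, with $\ell_*>0$ depending only
on $\gamma$,
\begin{equation}
\frac{A_n^*-A_n^+}{W_n}=\ell_*+O(e^{-\pi n}),\qquad
\lim_{n\to\infty}\frac{A_n^*-A_n^+}{A_{n+1}^*-A_{n+1}^+}=e^\pi .
\label{eq:star}
\end{equation}
\end{theorem}

The proof rests on three results of renormalization theory.

(R1) Let $f$ be a real polynomial that is unimodal on an interval, with a
quadratic critical point and Feigenbaum combinatorics. For large $p=2^j$,
$f^p$ has a quadratic-like restriction $U\to U'$ around the critical point,
and $f^{p-1}:f(U)\to U'$ is univalent. After affine rescaling, these
restrictions converge to the Feigenbaum fixed point $f_*$ \cite{SM}.

(R2) The map $(f_*(x),x)$ is a hyperbolic fixed point of renormalization on
analytic maps $(f(x)-\epsilon(x,y),x)$. Its local stable manifold $W^s$ is
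analytic, of codimension one, and its unstable eigenvalue is $\delta$
\cite{CEK,CLM}. Among 1D maps, $W^s$ is the hybrid class of $f_*$. A vector
tangent to this class at $h$ equals $\xi\circ h-h'\xi$ near the filled Julia
set $K$ of $h$. Here $\xi$ is continuous, and its distributional derivative
$\bar\partial\xi$ is bounded and vanishes almost everywhere on $K$
\cite{Ly}.

(R3) Let an analytic family cross $W^s$ transversally at $a^*$. On one side
of $a^*$ there is a monotone sequence $a_m$, $m\ge m_0$, such that
$(a^*-a_m)\delta^m$ has a nonzero limit. At $a_m$ a sink of period $2^m$
undergoes a supercritical PDB, and the new orbit is a sink up to $a_{m+1}$.
At $a^*$ there is a Feigenbaum Cantor attractor, and on the other side there
are horseshoes near it. The same $m_0$ serves for all nearby families, and
each $a_m$ depends continuously on the family \cite{CEK,CLM,Ly,EW}.

Our task is to verify the transversality conditions for the family
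$f_a(X)=aX-X^3$, obtained from $H_a$ at $b=0$. For $1<a\le3\sqrt3/2$ it is a
unimodal map of $[0,\sqrt a]$ with negative Schwarzian derivative. It has at
most one nonrepelling cycle there, and such a cycle attracts the critical
point \cite{CE}.

\begin{lemma}
\label{le:mult}
If a cycle of $f_a$ in $(0,\sqrt a)$ has period $p=2^m$ and multiplier
$\Lambda\in[-1,1)$, then $d\Lambda/da\ne0$.
\end{lemma}

\begin{proof}
For $0<|\Lambda|<1$, apply the standard quasiconformal change of multiplier
\cite{CG} symmetrically to the basins of the cycle and of its mirror image.
The deformed maps are odd cubic polynomials. They can be normalized as
$f_{a(\Lambda')}$, with $a$ holomorphic in the new multiplier $\Lambda'$.
Thus $\Lambda(a(\Lambda'))=\Lambda'$, which gives the claim.

For $\Lambda=0$ or $-1$ we use a $3$-adic version of Gleason's argument for
the quadratic family. Extend the $3$-adic absolute value to $\mathbb C$.
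Periodic points satisfy $|X|_3^2\le\max(1,|a|_3)$, since all other points
escape. If $|a|_3>1$, each factor $a-3X_j^2$ of $\Lambda$ has absolute value
$|a|_3$, which is impossible. So $a$ and all $X_j$ are $3$-adic integers.
The same is true of $dX_j/da=\partial_af_a^p(X_j)/(1-\Lambda)$, because
$1-\Lambda$ is $1$ or $2$. Modulo the maximal ideal, therefore,
\[
a-3X_j^2\equiv a,\qquad \frac d{da}(a-3X_j^2)\equiv1 .
\]
If $\Lambda=-1$, then $a^p\equiv-1$ and
$d\Lambda/da\equiv pa^{p-1}\not\equiv0$. If $\Lambda=0$, exactly one factor
vanishes, and its derivative is nonzero.
\end{proof}

The fixed point $\sqrt{a-1}$ has multiplier $-1$ at $a=2$. A negative
Schwarzian makes every PDB nondegenerate and supercritical. By
Lemma~\ref{le:mult}, the multiplier of each new cycle decreases from $1$ as
$a$ grows. It crosses $-1$ with nonzero speed before $a=3\sqrt3/2$, where
the critical orbit lands on the repelling origin. We obtain an increasing
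sequence of PDB's with a limit $a_\infty$. Along this sequence the critical
itinerary changes only at the superstable parameters, each time by doubling
\cite{CE}. So $f_a$ has zero entropy on $[0,\sqrt a]$ for $a<a_\infty$, and
$f=f_{a_\infty}$ has Feigenbaum combinatorics. Fix $p=2^j$ so large that the
rescaled $f^p|_U$ of (R1) lies in $W^s$.

\begin{lemma}
\label{le:trans}
The rescaled family $f_a^p|_U$ crosses $W^s$ transversally at $a_\infty$.
\end{lemma}

\begin{proof}
We use an infinitesimal pullback argument, in the manner of
Ref.~\cite{ALM}. Suppose the family is tangent to $W^s$. By (R2),
\begin{equation}
\partial_af_a^p=\xi\circ f^p-(f^p)'\xi
\label{eq:hor}
\end{equation}
near the filled Julia set $K$ of $f^p|_U$. (The dependence of the rescaling
on $a$ only adds an affine function to $\xi$.)

The closure $\mathcal O$ of the positive critical orbit splits into disjoint
compact sets $\mathcal O_0\subset K,\mathcal O_1,\ldots,\mathcal O_{p-1}$,
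which $f$ permutes cyclically. Only $\mathcal O_0$ contains a critical
point. Keep $\xi$ near $\mathcal O_0$, and define it near
$\mathcal O_{p-1},\ldots,\mathcal O_1$ in turn by
\begin{equation}
f'\xi=\xi\circ f-X .
\label{eq:coh}
\end{equation}
Since $\partial_af_a=X$, the chain rule and (\ref{eq:hor}) show that
(\ref{eq:coh}) also holds near $\mathcal O_0$. Cut $\xi$ off outside a small
neighborhood of $\mathcal O$ and extend it to an odd function $\xi_0$ on
$\mathbb C$. Then set
\begin{equation}
\xi_{i+1}=(\xi_i\circ f-X)/f' .
\label{eq:pull}
\end{equation}
By induction, each $\xi_i$ agrees with $\xi_0$ near $\pm\mathcal O$, so it is
continuous at the critical points. It vanishes at infinity and satisfies
$|\bar\partial\xi_i|=|\bar\partial\xi_0|\circ f^i$ almost everywhere. These
derivatives are uniformly bounded and supported in a fixed disc.

The postcritical set $\mathcal O\cup(-\mathcal O)$ is a Cantor set without
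periodic points, so $f$ has no bounded Fatou component. Almost every orbit
therefore tends to infinity or to this set (Ref.~\cite{Mc}, Theorem~3.9). In
the second case it eventually follows $\mathcal O$, up to a sign. Its late
visits near $\mathcal O_0$ then never leave $U$ under $f^p$, and so they lie
in $K$. In both cases $\bar\partial\xi_0(f^i(X))=0$ for large $i$, outside a
null set of $X$.

The Cauchy--Pompeiu formula and dominated convergence now give $\xi_i\to0$
pointwise. In the limit, (\ref{eq:pull}) reads $X=0$ for every noncritical
$X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:F}]
For small $b$ and large $n$, both $H_a$ and $G$ are close to $(f_a(X),X)$ on
any fixed complex polydisc. So $G^p$ is close to
$(f_a^p(X),f_a^{p-1}(X))$. Take as new coordinates the second component $x$
of $G^p$, and $y=Y$. By (R1) this change is invertible for $(x,y)$ in any
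fixed compact subset of $U\times U$. In these coordinates
\[
G^p(x,y)=\big(f_a^p(x)-\epsilon(x,y,a),\ x\big),
\]
with $\epsilon$ small and holomorphic. The same applies to $H_a^p$.

By Lemma~\ref{le:trans}, the rescaled families $H_a^p$ and $G^p$ cross $W^s$
transversally, at parameters $a^*(b)$ and $a_n^*$ near $a_\infty$. They
differ by $O(E)$, so $a_n^*=a^*(b)+O(E)$. Together with (\ref{eq:W}), this
gives (\ref{eq:star}) with $\ell_*=(a^*(b)-c)/(2c)$.

Now (R3) supplies the tail of a cascade. For $f_a$ this tail lies on the
side $a<a_\infty$, where the entropy is zero. By uniqueness of the
nonrepelling cycle, it coincides with the tail of the sequence constructed
after Lemma~\ref{le:mult}. The finitely many earlier PDB's are
nondegenerate, so they persist for $G$ in the same order. They still join
the tail, since a hyperbolic sink has a unique continuation. Finally, the
orbits of $P=\pm G$ are read off as in Sec.~\ref{sec:MT}.
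\end{proof}

Table~\ref{tab} sets the formulas beside the bifurcation values published in
Refs.~\cite{KL,KH}. It plays no part in the proofs. The leading term of
(\ref{eq:W}) is still rough at such small $n$, especially for $\kappa=0.25$.
At $n=3$, both accumulation points lie just above $\ell_2$, as one expects
of a rapidly converging cascade of $H_a$.

\section{Summary}
\label{sec:Sum}

Near its $n$th stability window, the pendulum reduces to the cubic H\'enon
map (\ref{eq:H}) with error $O(e^{-\pi n})$. For every $\gamma>0$ and every
real $\kappa$, this proves the alternation of subcritical and supercritical
bifurcations in all late windows. It also proves that each of these windows
is accompanied by PDB's of all orders, strange attractors, and infinitely
many coexisting sinks. In units of the window width, the first bifurcations
have the explicit limiting positions $\frac12$ and $\ell_2$, and the widths
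decrease by the asymptotic factor $e^\pi$.

The thresholds in $n$ and the constant $\gamma_0$ are not explicit, so
nothing is proved about the first few windows. The monotone ordering of the
doublings and the ratio $\delta$ are proved only for $\gamma\ge\gamma_0$.
For the value $\gamma=0.1$ of Ref.~\cite{KL} these two properties remain
numerical observations, as do the orbital and spectral scalings reported
there.

\begin{table}[h]
\caption{Window widths and relative positions of the accumulation points,
obtained from the values printed in Ref.~\cite{KL} (first two rows) and
Ref.~\cite{KH} (last two rows), together with Eqs.~(\ref{eq:W}) and
(\ref{eq:l2}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\kappa$&$\gamma$&$n$&$W_n$&Eq.~(\ref{eq:W})&$(A_n^*-A_n^+)/W_n$&$\ell_2$\\
\hline
$0.25$&$0.1$&2&$0.0737$&$0.0310$&$0.535$&$0.566$\\
$0.25$&$0.1$&3&$0.00360$&$0.00223$&$0.578$&$0.566$\\
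$-0.01$&$0.02$&2&$0.0322$&$0.0295$&$0.553$&$0.561$\\
$-0.01$&$0.02$&3&$0.00224$&$0.00213$&$0.568$&$0.561$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{KL} S.-Y. Kim and K. Lee, Phys. Rev. E {\bf 53}, 1579 (1996);
arXiv:chao-dyn/9510003.
\bibitem{KH} S.-Y. Kim and B. Hu, Phys. Rev. E {\bf 58}, 3028 (1998);
arXiv:chao-dyn/9802015.
\bibitem{WK} M. I. Weinstein and J. B. Keller, SIAM J. Appl. Math.
{\bf 47}, 941 (1987).
\bibitem{BLS} H. Broer, M. Levi, and C. Sim\'o, Nonlinearity {\bf 26}, 565
(2013).
\bibitem{HM} S. P. Hastings and J. B. McLeod, Amer. Math. Monthly
{\bf 100}, 563 (1993).
\bibitem{CLP} M. J. Capi\'nski, S. Llavayol, and A. Passeggi,
{\it Rotational Chaos in the Driven Pendulum}, arXiv:2611.29608.
\bibitem{WZ} D. Wilczak and P. Zgliczy\'nski, SIAM J. Appl. Dyn. Syst.
{\bf 8}, 1632 (2009); arXiv:0905.3924.
\bibitem{BK} N. Berglund and H. Kunz, Phys. Rev. Lett. {\bf 78}, 1691
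(1997); arXiv:chao-dyn/9612015.
\bibitem{AKKS} G. L. Alfimov, P. G. Kevrekidis, V. V. Konotop, and
M. Salerno, Phys. Rev. E {\bf 66}, 046608 (2002).
\bibitem{PSM} D. Pelinovsky, G. Schneider, and R. S. MacKay, Commun. Math.
Phys. {\bf 284}, 803 (2008).
\bibitem{Holmes} P. Holmes, Philos. Trans. R. Soc. London A {\bf 292}, 419
(1979).
\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions}
(Academic, New York, 1974).
\bibitem{AA} S. Aubry and G. Abramovici, Physica D {\bf 43}, 199 (1990).
\bibitem{YA} J. A. Yorke and K. T. Alligood, Bull. Amer. Math. Soc.
{\bf 9}, 319 (1983).
\bibitem{Franks} J. Franks, Trans. Amer. Math. Soc. {\bf 287}, 275 (1985).
\bibitem{PT} J. Palis and F. Takens, {\it Hyperbolicity and Sensitive
Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press,
Cambridge, 1993).
\bibitem{NR} S. E. Newhouse, Publ. Math. IH\'ES {\bf 50}, 101 (1979);
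C. Robinson, Commun. Math. Phys. {\bf 90}, 433 (1983).
\bibitem{MV} L. Mora and M. Viana, Acta Math. {\bf 171}, 1 (1993).
\bibitem{SM} D. Sullivan, in {\it AMS Centennial Publications}, Vol.~II
(AMS, Providence, 1992), p.~417; C. T. McMullen, {\it Renormalization and
3-Manifolds Which Fiber over the Circle} (Princeton University Press,
Princeton, 1996).
\bibitem{CEK} P. Collet, J.-P. Eckmann, and H. Koch, J. Stat. Phys.
{\bf 25}, 1 (1981).
\bibitem{CLM} A. de Carvalho, M. Lyubich, and M. Martens, J. Stat. Phys.
{\bf 121}, 611 (2005); arXiv:math/0508477.
\bibitem{Ly} M. Lyubich, Ann. of Math. {\bf 149}, 319 (1999);
arXiv:math/9903201.
\bibitem{EW} J.-P. Eckmann and P. Wittwer, J. Stat. Phys. {\bf 46}, 455
(1987).
\bibitem{CE} P. Collet and J.-P. Eckmann, {\it Iterated Maps on the
Interval as Dynamical Systems} (Birkh\"auser, Boston, 1980).
\bibitem{CG} L. Carleson and T. W. Gamelin, {\it Complex Dynamics}
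(Springer, New York, 1993), Chap.~VIII. The method is due to Douady,
Hubbard, and Sullivan.
\bibitem{ALM} A. Avila, M. Lyubich, and W. de Melo, Invent. Math.
{\bf 154}, 451 (2003).
\bibitem{Mc} C. T. McMullen, {\it Complex Dynamics and Renormalization}
(Princeton University Press, Princeton, 1994).
\end{thebibliography}

\end{document}
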